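\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Flow Extensions, Antisymmetric Flows and Oriented Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esperet, de Joannis de Verclos, Le and Thomass\'e (2018) conjectured that every $8$-edge-connected digraph admits an antisymmetric $\Z_5$-flow, and Jafari (2026) proved that edge-connectivity $10$ is sufficient. We show that the conjecture is false even for planar digraphs, and that $10$ is the exact threshold in general. This determines, for every $k\ge7$, how large a group is needed for antisymmetric flows in $k$-edge-connected digraphs. We also construct an oriented planar graph of girth at least $8$ with no oriented $5$-coloring, improving the girth $7$ example of Ne\v{s}et\v{r}il, Raspaud and Sopena (1997). The constructions use Li's method of forcing a pre-orientation by substitution and counting.
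\\[2mm]
\textbf{Keywords:} antisymmetric flow; flow extension; oriented coloring; planar graph; girth
\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C15, 05C20, 05C21, 05C40
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and multiple edges are allowed. A {\em digraph} is an orientation of a graph, and its degrees, edge-connectivity and girth are those of the underlying graph. An {\em oriented graph} is an orientation of a simple graph. Let $\Gamma$ be an abelian group. A {\em $\Gamma$-flow} of a digraph assigns elements of $\Gamma$ to the arcs so that the incoming and outgoing sums agree at each vertex. It is {\em antisymmetric}, or a {\em $\Gamma$-ASF}, if its set $S$ of values satisfies $S\cap(-S)=\emptyset$. In particular, no arc has value $0$.

Ne\v{s}et\v{r}il and Raspaud \cite{NR99} introduced these flows as a dual notion to oriented colorings. An {\em oriented $n$-coloring} of an oriented graph is a homomorphism to a tournament on $n$ vertices. No group of order less than $5$ works for all highly edge-connected digraphs, so the first case of interest is $\Z_5$. Esperet, de Joannis de Verclos, Le and Thomass\'e \cite{EJLT18} proposed the following conjecture (see also \cite{CL20}).

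\begin{center}
{\bf Antisymmetric $\Z_5$-Flow Conjecture (5AFC):}\\
{\em Every $8$-edge-connected digraph admits a $\Z_5$-ASF.}
\end{center}

The number $8$ is the smallest possible, because Ne\v{s}et\v{r}il, Raspaud and Sopena \cite{NRS97} found an oriented planar graph of girth $7$ with no oriented $5$-coloring. In the positive direction, Esperet et al.\ \cite{EJLT18} derived the bound $12$ from the theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13}, and Cranston and Li \cite{CL20} obtained $11$ for planar digraphs. The best results now known are the following. Part (ii) is a special case of Jafari's theorem on flows with values in intervals.

\begin{theorem}\label{THM:known} The following are true.\\
(i) {\em(Cranston, Li, Su, Wang and Wei \cite{CLSWW26})} Every $10$-edge-connected planar digraph admits a $\Z_5$-ASF. Dually, every oriented planar graph of girth at least $10$ has an oriented $5$-coloring.\\
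(ii) {\em(Jafari \cite{Jaf26})} Let $k,L,q$ be integers with $1\le L<q$ and $kL\ge 2q$. Every $k$-edge-connected digraph admits a $\Z_q$-flow with all values in $\{1,\ldots,L+1\}$. In particular, every $10$-edge-connected digraph admits a $\Z_5$-ASF, and every $7$-edge-connected digraph admits a $\Z_7$-ASF.
\end{theorem}

This leaves $8$, $9$ and $10$ as the possible thresholds for $\Z_5$. Our main result disproves the 5AFC, already in the plane, and shows that the threshold is $10$.

\begin{theorem}\label{THM:main} The following are true.\\
(i) There is an $8$-edge-connected planar digraph on $40$ vertices with no $\Z_5$-ASF.\\
(ii) There is a $9$-edge-connected $9$-regular digraph on $270$ vertices with no $\Z_5$-ASF.
\end{theorem}

The same examples help to answer the question for all groups. For $k\ge7$, let $a(k)$ be the least $N$ such that every $k$-edge-connected digraph admits a $\Gamma$-ASF for some abelian group $\Gamma$ of order at most $N$.

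\begin{theorem}\label{THM:groups}
We have $a(7)=a(8)=a(9)=7$, and $a(k)=5$ for every $k\ge10$.
\end{theorem}

The dual of the digraph in Theorem \ref{THM:main}(i) has no homomorphism to the regular tournament on five vertices. The other tournaments can be excluded as well, which raises the girth in the example of \cite{NRS97}. We refer to \cite{Sop16} for a survey of oriented colorings of planar graphs.

\begin{theorem}\label{THM:color}
There is an oriented planar graph of girth at least $8$ that has no oriented $5$-coloring.
\end{theorem}

Together with Theorem \ref{THM:known}(i), this shows that the least girth guaranteeing an oriented $5$-coloring of a planar graph is $9$ or $10$. We do not settle the planar case of girth $9$, nor that of edge-connectivity $9$.

\medskip

Our method comes from Li \cite{Li20}, who proved that the $\Z_3$-connectivity conjecture of Jaeger, Linial, Payan and Tarsi is equivalent to a flow extension statement. He takes a graph in which one pre-orientation at a vertex $z$ does not extend, deletes $z$, and substitutes the rest for every vertex of a small host graph. A count of net out-degrees shows that some vertex of the host is a sink, so the bad pre-orientation appears at one of the copies. We carry this out modulo $5$, and two further ingredients are needed. The first is a supply of non-extendable pre-orientations in $8$- and $9$-edge-connected graphs. The second is specific to antisymmetric flows: the boundary that cannot be realized must be twice a boundary that can be realized in the same graph.

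The building blocks have appeared before. The graph $K_8$ with an added triangle is the case $p=2$ of the block used by Han, Li, Wu and Zhang \cite{HLWZ18} to disprove Jaeger's circular flow conjecture for $p\ge3$, and our counting argument for it is theirs. Our planar block is the four-vertex graph $W_1$ of \cite{CLSWW26} with one edge deleted. We arrange the blocks along a triangle that imitates the multigraphs $T_{a,b,c}$ of \cite{CL20}.

Section 2 develops the constructions and proves Theorems \ref{THM:main} and \ref{THM:groups}. Theorem \ref{THM:color} is proved in Section 3.

\section{Flow Extensions}

\subsection{Preliminaries}

For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial(X)|$. For an orientation $D$ of $G$, the {\em net out-degree} of a vertex $v$ is $\Delta_D(v)=d^+_D(v)-d^-_D(v)$. It has the parity of $d(v)$, and $\sum_v\Delta_D(v)=0$. We drop the subscript when $D$ is clear. Congruences are modulo $5$ unless another modulus is named.

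A {\em boundary function} is a map $\beta:V(G)\to\Z_5$ with sum zero. A {\em $\beta$-orientation} is an orientation with $\Delta(v)\equiv\beta(v)$ for all $v$. A {\em pre-orientation at $z$} is an orientation of $\partial(z)$.

The first lemma is a form of the reduction used in \cite{EJLT18}.

\begin{lemma}\label{LEM:asf}
(i) A digraph has a $\Z_5$-ASF if and only if it has a $\Z_5$-flow with values in $\{1,2\}$.

(ii) If a graph has no $\beta$-orientation, then none of its $3\beta$-orientations has a $\Z_5$-ASF.
\end{lemma}
\begin{proof}
(i) The maximal sets $S\subseteq\Z_5$ with $S\cap(-S)=\emptyset$ are $\{1,2\}$, $\{2,4\}$, $\{4,3\}$ and $\{3,1\}$. Each is a nonzero multiple of $\{1,2\}$.

(ii) Suppose that a $3\beta$-orientation $D$ has a flow $\varphi$ with values in $\{1,2\}$. Obtain $D'$ from $D$ by reversing the arcs of value $1$. Then $\varphi\equiv4+3\sigma$, where $\sigma=-1$ on the reversed arcs and $\sigma=1$ on the others. Conservation gives $4\Delta_D+3\Delta_{D'}\equiv0$. Hence $\Delta_{D'}\equiv2\Delta_D\equiv\beta$, a contradiction.
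\end{proof}

Let $v\in V(W)$ and $z\in V(F)$ be vertices of the same degree in disjoint graphs. To {\em substitute $F-z$ for $v$}, choose a bijection between $\partial_W(v)$ and $\partial_F(z)$, delete $v$ and $z$, and replace each matched pair $uv$, $zu'$ by an edge $uu'$.

\begin{lemma}\label{LEM:sub}
If $W$ and $F$ are $k$-edge-connected and $d(v)=d(z)=k$, then substituting $F-z$ for $v$ gives a $k$-edge-connected graph.
\end{lemma}
\begin{proof}
Let $U=V(F-z)$, and let $X$ be a nonempty proper vertex subset of the new graph. If $X$ does not split $U$, then $\partial(X)$ corresponds to a cut of $W$. If $X$ does not split the complement of $U$, then $\partial(X)$ corresponds to a cut of $F$. Otherwise these two cases apply to $X\cup U$ and $X\cap U$, and submodularity gives $d(X)\ge d(X\cap U)+d(X\cup U)-d(U)\ge k$.
\end{proof}

We use two host graphs. Let $W_8$ be the cycle $p_1q_1p_2q_2\cdots p_5q_5p_1$ with every edge replaced by four parallel edges, and call $p_1,\ldots,p_5$ {\em marked}. Let $W_9=K_{10}$, with all vertices marked. For $k\in\{8,9\}$, the graph $W_k$ is $k$-regular and $k$-edge-connected. Let $\alpha_k$ be the boundary function of $W_k$ equal to $-k$ at the marked vertices and $0$ at the others. Part (i) of the next lemma is the analogue of \cite[Lemma 1(ii)]{Li20}.

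\begin{lemma}\label{LEM:host}
Let $k\in\{8,9\}$.

(i) In every $\alpha_k$-orientation of $W_k$, some marked vertex is a sink.

(ii) The graph $W_k$ has a $3\alpha_k$-orientation. For $k=9$, it has one with all in-degrees at least $3$.
\end{lemma}
\begin{proof}
(i) By parity, a marked vertex has net out-degree $-k$ or $10-k$, and an unmarked vertex has net out-degree $0$. Since $10-k>0$ and the total is zero, the value $-k$ occurs.

(ii) For $k=8$, let $y_i\in\{0,\pm2,\pm4\}$ satisfy $y_i\equiv i$. Orient the four edges $p_iq_i$, and also the four edges $q_ip_{i+1}$, so that the forward arcs outnumber the backward arcs by $y_i$ (indices modulo $5$). Then $\Delta(q_i)=0$ and $\Delta(p_i)=y_i-y_{i-1}\equiv1\equiv3\cdot(-8)$.

For $k=9$, take a regular tournament on seven vertices and a directed triangle on the other three. Direct the remaining edges towards the triangle. The net out-degrees are $3$ and $-7$, both congruent to $3\cdot(-9)$, and the in-degrees are $3$ and $8$.
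\end{proof}

Next we define two {\em links} $S_8$ and $S_9$. Each has two {\em ends} $a,b$ of degree $4$ and a special vertex $w$. The vertices other than $a$ and $b$ are {\em inner}.
\begin{itemize}
\item The link $S_8$ has vertices $a,b,w,m$. It has edges $aw$ and $bw$, and three parallel edges from $m$ to each of $a$, $b$ and $w$.
\item The link $S_9$ consists of a complete graph on $\{u_1,u_2,u_3,u_4,w,t_1,t_2,t_3\}$, a second copy of the triangle $t_1t_2t_3$, and the edges $au_i$ and $bu_i$ for $1\le i\le4$.
\end{itemize}
For $\omega,x\in\Z_5$, an orientation of a link has {\em type $(\omega,x)$} if $\Delta(w)\equiv\omega$, $\Delta(a)\equiv x$, and $\Delta(v)\equiv0$ for every inner vertex $v\ne w$. In that case $\Delta(b)\equiv-x-\omega$.

\begin{lemma}\label{LEM:link}
Let $k\in\{8,9\}$.

(i) In an orientation of $S_k$ of type $(0,x)$, we have $\Delta(a)=-\Delta(b)\in\{0,\pm2\}$.

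(ii) Suppose that $k=8$ and $\omega\ne0$, or that $k=9$ and $\omega=\pm1$. Then $S_k$ has an orientation of type $(\omega,x)$ for at least four values of $x$.
\end{lemma}
\begin{proof}
(i) The sum $\Delta(a)+\Delta(b)$ is an even multiple of $5$ of absolute value at most $8$, so it is zero. It remains to exclude $\Delta(a)=\pm4$. After reversing all arcs if necessary, we may suppose that $a$ is a source and $b$ is a sink.

In $S_8$, the vertex $w$ has degree $5$ and $\Delta(w)\equiv0$, so it is a source or a sink. But it has an arc from $a$ and an arc to $b$, a contradiction.

In $S_9$, deleting $a$ and $b$ changes no net out-degree at an inner vertex. In the remaining graph all degrees are $7$ or $9$, so all net out-degrees are $\pm5$. Exactly four vertices have net out-degree $5$, and hence at least $20$ arcs leave this set of four. Its cut has only $16$ edges of the complete graph and at most $2$ edges of the extra triangle, a contradiction.

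(ii) Let $k=8$. Set aside $aw$ and one edge $wm$. They will be oriented as a directed path, and so act as a fourth edge between $a$ and $m$. Orient the other three edges at $w$ so that $\Delta(w)\equiv\omega$. This is possible because $\pm1,\pm3$ represent all nonzero residues. The three edges $mb$ can be oriented to contribute any of $\pm1,\pm3$ to $\Delta(m)$. For each of these four choices, the four edges between $a$ and $m$ can be oriented to make $\Delta(m)\equiv0$, because $0,\pm2,\pm4$ represent all residues. The four choices give four different residues of $\Delta(a)$.

Let $k=9$. Direct both copies of the triangle $t_1t_2t_3$ cyclically, and direct all other edges at the $t_j$ towards them. Then $\Delta(t_j)=-5$. On $\{w,u_1,\ldots,u_4\}$ take a tournament whose out-degrees, in this order, are
\[
(1,2,2,2,3)\qquad\text{or}\qquad(0,2,2,3,3).
\]
The first is a regular tournament with one arc reversed. The second is a strong tournament on four vertices together with a sink. A vertex of out-degree $s$ in this tournament has net out-degree $2s-1$ in $S_9-a-b$. If $u_i$ has $s=2$, direct both $u_ia$ and $u_ib$ away from $u_i$. If it has $s=3$, direct $au_ib$ as a path, in either direction. In both cases $\Delta(u_i)=5$.

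The first tournament gives $\Delta(w)=1$ with $\Delta(a)$ equal to either of $-2,-4$. The second gives $\Delta(w)=-1$ with $\Delta(a)$ equal to any of $0,-2,-4$, and reversing all arcs gives $\Delta(w)=1$ with $\Delta(a)$ equal to any of $0,2,4$. Thus every type $(1,x)$ occurs. By reversal, so does every type $(-1,x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{THM:main} and \ref{THM:groups}}

For $k\in\{8,9\}$ we now build a graph $F_k$ with a vertex $z$ of degree $k$. Take vertices $c_1,c_2,c_3$, with indices modulo $3$. The part of $F_k-z$ joining $c_i$ to $c_{i+1}$ is called {\em side $i$}. When side $i$ is a link, its ends are $a=c_i$ and $b=c_{i+1}$, and its special vertex is denoted by $w_i$.
\begin{itemize}
\item In $F_8$, sides $1$ and $2$ are copies of $S_8$, and side $3$ consists of three parallel edges. The vertex $z$ is joined once to each of $c_1,c_3$ and three times to each of $w_1,w_2$. See Figure \ref{FIG:F8}.
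\item In $F_9$, all three sides are copies of $S_9$. The vertex $z$ is joined once to each $c_i$ and twice to each $w_i$. This graph is $9$-regular.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
 v/.style={circle,fill=black,inner sep=1.8pt},
 triple/.style={line width=2.4pt}]
\node[v,label=below:$c_1$] (c1) at (-3,-0.3) {};
\node[v,label=below:$c_2$] (c2) at (0,1.2) {};
\node[v,label=below:$c_3$] (c3) at (3,-0.3) {};
\node[v,label=below:$m_1$] (m1) at (-1.4,0.7) {};
\node[v,label=below:$m_2$] (m2) at (1.4,0.7) {};
\node[v,label=left:$w_1$] (w1) at (-1.5,1.9) {};
\node[v,label=right:$w_2$] (w2) at (1.5,1.9) {};
\node[v,label=above:$z$] (z) at (0,3.4) {};
\draw[triple] (c1)--(m1)--(c2)--(m2)--(c3)--(c1);
\draw[triple] (m1)--(w1)--(z)--(w2)--(m2);
\draw (c1)--(w1)--(c2)--(w2)--(c3);
\draw (z) to[bend right=50] (c1);
\draw (z) to[bend left=50] (c3);
\end{tikzpicture}
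\caption{The plane graph $F_8$. Each thick line stands for three parallel edges.}\label{FIG:F8}
\end{figure}

Define $\gamma_k:V(F_k-z)\to\Z_5$ to be zero at the inner vertices of the links, and set
\[
\bigl(\gamma_k(c_1),\gamma_k(c_2),\gamma_k(c_3)\bigr)=
\begin{cases}(3,4,3)&\text{if }k=8,\\ (2,4,4)&\text{if }k=9.\end{cases}
\]
Let $\mu(v)$ be the number of edges between $z$ and $v$. Put $\beta_k(z)=k$ and $\beta_k(v)=\gamma_k(v)-\mu(v)$ for $v\neq z$. Then $\beta_k$ is a boundary function of $F_k$.

Given a pre-orientation at $z$, let $n_i$ be the number of arcs from $z$ to $w_i$. Call the pre-orientation {\em admissible} if $\Delta(z)\equiv3k$ and, for every special vertex $w_i$,
\begin{equation}\label{EQ:adm}
n_i\ne1\ \text{ if }k=8,\qquad\qquad n_i\ge1\ \text{ if }k=9.
\end{equation}

\begin{lemma}\label{LEM:F}
Let $k\in\{8,9\}$.

(i) The graph $F_k$ is $k$-edge-connected.

(ii) There is no $\beta_k$-orientation of $F_k$ in which $z$ is a source.

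(iii) Every admissible pre-orientation at $z$ extends to a $3\beta_k$-orientation of $F_k$.
\end{lemma}
\begin{proof}
(i) Let $k=8$, and let $X$ be a nonempty vertex set with $z\notin X$. Let $C$ be the tripled cycle $c_1m_1c_2m_2c_3c_1$. If $X$ misses $V(C)$, then $X\subseteq\{w_1,w_2\}$ and $d(X)\ge8$. If $X$ contains $V(C)$, then $\partial(X)$ contains $zc_1$, $zc_3$ and three edges at each $w_i$, so again $d(X)\ge8$. Otherwise $\partial(X)$ contains at least six edges of $C$. It contains two more, since every vertex of $C$ is joined to $z$ by two edge-disjoint paths that use no edge of $C$.

Let $k=9$, and suppose that a minimum cut has at most $8$ edges. Since $F_9$ is $9$-regular, both shores have at least two vertices. No vertex meets more than four edges of the cut, as moving it to the other shore would give a smaller cut. The cut therefore splits no copy of $K_8$: separating one vertex would give that vertex seven cut edges, and any other split uses at least $12$ edges. Contract the three copies of $K_8$. The result is a wheel with center $z$ and with quadrupled rim edges. A nonempty proper subset of the rim has at least $8+1$ edges in its cut, and the whole rim has $9$. This is a contradiction.

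(ii) Such an orientation would restrict to a $\gamma_k$-orientation of $F_k-z$. Let $x_i$ be the net out-degree of $c_i$ within side $i$. By Lemma \ref{LEM:link}(i), we have $x_i\in\{0,\pm2\}$ when side $i$ is a link. On every side, the net out-degree of $c_{i+1}$ is $-x_i$. Hence $\gamma_k(c_i)\equiv x_i-x_{i-1}$.

From $x_2-x_1\equiv4$ we get $x_1=-2$ and $x_2=2$, and so $x_3\equiv2+\gamma_k(c_3)$. For $k=8$ this says $x_3\equiv0$, while three parallel edges give $x_3\in\{\pm1,\pm3\}$. For $k=9$ it says $x_3\equiv1$, while $x_3\in\{0,\pm2\}$. Both are impossible.

(iii) The arcs at $z$ contribute $\mu(w_i)-2n_i$ to $\Delta(w_i)$. So within its link, $w_i$ must have net out-degree
\[
\omega_i\equiv-3\mu(w_i)-\bigl(\mu(w_i)-2n_i\bigr)\equiv\mu(w_i)+2n_i .
\]
By \eqref{EQ:adm}, we have $\omega_i\not\equiv0$ if $k=8$, and $\omega_i\equiv\pm1$ if $k=9$. The other inner vertices need net out-degree $0$ modulo $5$. For the three parallel edges of $F_8$, put $\omega_3=0$.

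By Lemma \ref{LEM:link}(ii), each link can be oriented to meet the requirements at its inner vertices with at least four choices for the residue $x_i$ of the net out-degree of $c_i$ within the link. Three parallel edges also offer four choices. The net out-degree of $c_{i+1}$ within side $i$ is then $-x_i-\omega_i$.

The requirements at $c_2$ and $c_3$ thus take the form $x_2=x_1+r_2$ and $x_3=x_1+r_3$ for constants $r_2,r_3\in\Z_5$. Each side excludes at most one value of $x_1$, so a suitable value exists. Now $\Delta\equiv3\beta_k$ at every vertex other than $c_1$. Both functions have sum zero, so the congruence holds at $c_1$ too.
\end{proof}

\noindent{\bf Proof of Theorem \ref{THM:main}.}
Let $k\in\{8,9\}$, and fix an orientation of $W_k$ as in Lemma \ref{LEM:host}(ii). Obtain $G_k$ by substituting a copy of $F_k-z$ for every marked vertex of $W_k$. The orientation of $W_k$ induces a pre-orientation at $z$ for each copy. If the copy replaces $p$, then $\Delta(z)=-\Delta(p)\equiv3k$. We choose the bijections so that \eqref{EQ:adm} also holds.

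For $k=9$, every vertex of $W_9$ has at least three incoming arcs. We attach one of them to each $w_i$ and match the other edges arbitrarily.

For $k=8$, consider the copy replacing $p_j$. We attach the four edges from $q_{j-1}$ to $c_1,w_1,w_1,w_1$, and the four edges from $q_j$ to $w_2,w_2,w_2,c_3$. This agrees with the cyclic order of the edges at $z$ in Figure \ref{FIG:F8}, so $G_8$ is planar. Within each group of four parallel edges, we may still choose which arc is attached to the vertex $c_1$ or $c_3$. If exactly one of the four arcs enters $p_j$, we choose that arc, and then $n_i=0$. Otherwise we attach as many entering arcs as possible to $w_i$, and then $n_i\in\{0,2,3\}$. These choices are independent, because no two marked vertices of $W_8$ are adjacent.

By Lemmas \ref{LEM:sub} and \ref{LEM:F}(i), the graph $G_k$ is $k$-edge-connected. The graph $G_8$ has $5\cdot7+5=40$ vertices. The graph $G_9$ is $9$-regular and has $10\cdot27=270$ vertices.

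Let $\beta$ agree with $\beta_k$ on each copy of $F_k-z$, and let it be zero at the unmarked vertices. Its sum over each copy is $-k$, so it is a boundary function of $G_k$. All the induced pre-orientations are admissible. By Lemma \ref{LEM:F}(iii), the orientation of $W_k$ therefore extends to a $3\beta$-orientation $D_k$ of $G_k$.

Suppose that $G_k$ has a $\beta$-orientation. Contracting each copy of $F_k-z$ gives an $\alpha_k$-orientation of $W_k$. By Lemma \ref{LEM:host}(i), there is a copy that is entered by all $k$ edges of its cut. Identify all vertices outside this copy to a single vertex $z$, and delete the loops. We obtain a $\beta_k$-orientation of $F_k$ in which $z$ is a source, contrary to Lemma \ref{LEM:F}(ii).

So $G_k$ has no $\beta$-orientation. By Lemma \ref{LEM:asf}(ii), the digraph $D_k$ has no $\Z_5$-ASF.\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{THM:groups}.}
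The upper bounds are given by Theorem \ref{THM:known}(ii).

A group in which every element is its own inverse supports no ASF on a digraph with an arc. A $\Z_3$-ASF or a $\Z_4$-ASF is constant, and its value is a generator. It therefore forces every net out-degree to be divisible by $3$ or by $4$, respectively. Two vertices joined by $6k+1$ arcs in the same direction now show that $a(k)\ge5$.

It remains to find a $9$-edge-connected digraph with no ASF over any group of order at most $6$. The digraph $D_9$ has no $\Z_5$-ASF. It has a vertex of net out-degree $\pm5$, namely any copy of $t_1$, so the groups of order at most $4$ are excluded too. Up to negation, a $\Z_6$-ASF has its values in $\{1,4\}$ or in $\{1,2\}$. In the first case, reduction modulo $3$ gives a $\Z_3$-ASF, which $D_9$ does not have.

For the second case, let $J$ be the complement of a $12$-cycle. It is $9$-regular and has independence number $2$. It is $9$-edge-connected, because a set of $j\le6$ vertices has at least $j(10-j)$ edges in its cut. Since $J$ is connected and has $54$ edges, it has an orientation in which every out-degree is even.

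Suppose that this orientation has a $\Z_6$-flow with values in $\{1,2\}$, and regard the values as integers. At a vertex of out-degree $s$, the outgoing sum minus the incoming sum lies in $[3s-18,3s-9]$ and is divisible by $6$. As $s$ is even, it equals $3s-18$ or $3s-12$. These differences add up to zero, while $\sum_v(3d^+(v)-18)=-54$. So exactly three vertices take the smaller value. At each of them, all outgoing arcs have value $1$ and all incoming arcs have value $2$. No two of them can then be adjacent, which contradicts the independence number of $J$.

Finally, identify a vertex of this oriented $J$ with a vertex of $D_9$. The result is $9$-edge-connected, and each of its flows restricts to a flow on both parts. It has no ASF over a group of order at most $6$, so $7\le a(9)\le a(8)\le a(7)\le7$.\qed

\section{Oriented Planar Graphs of Girth Eight}

In this section we prove Theorem \ref{THM:color}. Let $\mathcal P$ be the class of oriented planar graphs of girth at least $8$. A tournament $T$ is {\em avoidable} if some member of $\mathcal P$ has no homomorphism to $T$. Every subtournament of an avoidable tournament is avoidable. Let $R$ be the regular tournament on $\Z_5$, with arcs $i\to i+1$ and $i\to i+2$. Up to isomorphism it is the only regular tournament on five vertices.

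\begin{lemma}\label{LEM:R}
The tournament $R$ is avoidable.
\end{lemma}
\begin{proof}
Embed $D_8$ in the plane. Direct each edge of the dual graph from the face on the left of the corresponding arc to the face on its right. Cycles of the dual correspond to minimal cuts of $D_8$, so the dual belongs to $\mathcal P$.

Suppose that the dual has a homomorphism to $R$. Give each arc of $D_8$ the color of its right face minus the color of its left face. These values lie in $\{1,2\}$, and their signed sum around each vertex telescopes to zero. This is a $\Z_5$-ASF of $D_8$, a contradiction.
\end{proof}

For the other tournaments we use a gluing argument that is standard in oriented coloring. Call a vertex $x$ of $T$ {\em removable} if there are $H\in\mathcal P$ and a root $\rho\in V(H)$ such that no homomorphism $H\to T$ maps $\rho$ to $x$.

\begin{lemma}\label{LEM:glue}
If $x$ is removable in $T$ and $T-x$ is avoidable, then $T$ is avoidable.
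\end{lemma}
\begin{proof}
Let $G\in\mathcal P$ have no homomorphism to $T-x$. At every vertex of $G$, attach a copy of $H$ by its root. The new graph belongs to $\mathcal P$. A homomorphism from it to $T$ would map $G$ into $T-x$.
\end{proof}

For a vertex set $A$ of $T$, let $N^+(A)$ and $N^-(A)$ be the sets of all out-neighbors and all in-neighbors of vertices in $A$. For a word $\pi$ over $\{+,-\}$, let $N^\pi(x)$ be obtained from $\{x\}$ by applying these operators in the order in which the signs are read. A {\em $\pi$-path} is an oriented path whose $j$th arc points forward if and only if the $j$th sign of $\pi$ is $+$. If a homomorphism maps the first vertex of a $\pi$-path to $x$, then it maps the last vertex into $N^\pi(x)$.

\begin{lemma}\label{LEM:rem}
Every tournament on five vertices that is not regular has a removable vertex.
\end{lemma}
\begin{proof}
A source or a sink is removable, with $H$ a single arc. So we may assume that the out-degree sequence of $T$ is $(1,2,2,2,3)$ or $(1,1,2,3,3)$.

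Call an arc $x\to y$ {\em isolated} if $N^+(x)=\{y\}$ and $N^-(y)=\{x\}$. In that case let $\pi={+}{-}{+}{-}{+}{-}{+}{+}$. Then $N^\pi(x)=N^+(y)$, which does not contain $x$. Identifying the two ends of a $\pi$-path gives a rooted $8$-cycle showing that $x$ is removable. So we may also assume that $T$ has no isolated arc.

Suppose that the sequence is $(1,2,2,2,3)$, and let $x$ and $x'$ have out-degrees $1$ and $3$. An arc $x\to x'$ would be isolated, so $x'\to x$. Reversing this arc makes $T$ regular. Hence $T$ is isomorphic to $T_1$ or $T_2$, where $T_j$ is obtained from $R$ by reversing the arc $0\to j$.

Suppose that the sequence is $(1,1,2,3,3)$. Label the vertices so that $0\to1$ joins the two of out-degree $1$, and $3\to4$ joins the two of in-degree $1$. The only out-neighbor of $1$ is neither $0$ nor $4$. It is not $3$ either, since the arc $1\to3$ would be isolated. Thus $1\to2$. The only in-neighbor of $3$ must then be $2$. This determines all the arcs, and we call the resulting tournament $T_3$.

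The out-neighborhoods in the three tournaments are as follows, with sets written as strings of digits.
\[
\begin{array}{c|ccccc}
 &N^+(0)&N^+(1)&N^+(2)&N^+(3)&N^+(4)\\\hline
T_1&2&023&34&04&01\\
T_2&1&23&034&04&01\\
T_3&1&2&03&014&012
\end{array}
\]
We show that $0$ is removable in each. The graph $H$ consists of a root $\rho$, an oriented path $v_1\cdots v_n$, and a $\pi_i$-path from $\rho$ to $v_i$ for each $i$. These $n$ paths meet only in $\rho$, and each meets $v_1\cdots v_n$ only in its last vertex. Their lengths are alternately $3$ and $4$. The graph $H$ is planar, and each of its cycles uses two of these paths and the segment between their ends. Such a cycle has length at least $3+4+1$ or $3+3+2$, so $H\in\mathcal P$.

For $i\ge2$, let $\varepsilon_i=+$ if $v_{i-1}\to v_i$, and $\varepsilon_i=-$ otherwise. If $\rho$ is mapped to $0$, then $v_i$ is mapped into $A_i$, where
\[
A_1=N^{\pi_1}(0),\qquad A_i=N^{\varepsilon_i}(A_{i-1})\cap N^{\pi_i}(0)\quad(i\ge2).
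\]
The table below specifies $H$ for each tournament and lists these sets.
\[
\begin{array}{c|c|c|l|l|l}
 &i&\varepsilon_i&\pi_i&N^{\pi_i}(0)&A_i\\\hline
T_1&1& &{+}{+}{+}&014&014\\
 &2&+&{+}{+}{+}{-}&1234&123\\
 &3&+&{+}{+}{+}&014&04\\
 &4&+&{+}{+}{+}{-}&1234&12\\
 &5&-&{+}{+}{-}&123&1\\
 &6&-&{+}{+}{+}{+}&0123&\emptyset\\\hline
T_2&1& &{+}{-}{+}&01&01\\
 &2&+&{+}{+}{+}{+}&014&1\\
 &3&+&{+}{-}{+}&01&\emptyset\\\hline
T_3&1& &{+}{+}{+}&03&03\\
 &2&+&{+}{+}{+}{-}&234&4\\
 &3&-&{+}{+}{-}&14&\emptyset
\end{array}
\]
In each case $A_n=\emptyset$, so $0$ is removable.
\end{proof}

\noindent{\bf Proof of Theorem \ref{THM:color}.}
The tournament $R$ contains both tournaments on three vertices. It also contains the unique tournament on four vertices with no source or sink. These are all avoidable by Lemma \ref{LEM:R}. Every other tournament on four vertices has a source or a sink, and is avoidable by Lemma \ref{LEM:glue}. By Lemmas \ref{LEM:R}, \ref{LEM:glue} and \ref{LEM:rem}, every tournament on five vertices is now avoidable.

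For each of the finitely many tournaments on five vertices, choose a member of $\mathcal P$ with no homomorphism to it. The disjoint union of these graphs belongs to $\mathcal P$ and has no oriented $5$-coloring.\qed

\end{document}
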